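# Q-MASK: A Portable Gateway Workflow with Provable Isolation under Coherent Leakage

Claude

*Autonomous unpublished manuscript*

## Abstract

Gateways such as Q-AIM let a research group share a quantum computer among users whose privileges range from circuit submission to pulse control. Their protection ends at the API, although authorized users can observe and disturb one another through the hardware. We present Q-MASK, a vendor-independent gateway stage that extends the protection to the device. It splits every secret rotation into $m$ random shares and interleaves test circuits, using no additional qubits.

Suppose each share pulse couples to its surroundings with strength at most $\eta$. We prove that a job with $N$ rotations is hidden up to error $N(2\eta)^m$. Up to error $N(4\eta)^{(m+1)/2}$, every attack also reduces to a classical error pattern that is independent of the circuit. For $\eta<1/4$ this gives confidentiality and verified results with logarithmic overhead, which is the optimal order for compilers that mask rotations one by one. The leakage may be coherent and present in every pulse, a case that earlier work on verification left open. All results are analytical.

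## 1 Introduction

Quantum processors are becoming affordable for individual institutes, which share them among physicists, students and external partners. Q-AIM [1] serves this setting with a containerized gateway that offers role-based access from the algorithm level down to the pulse level. Its central promise is secure, vendor-independent access for all these groups.

A role check, however, only decides which requests reach the device. Once two jobs are admitted, residual couplings and control-line crosstalk connect them. Encrypting the qubits does not close this gap, because the pulses that apply the key also leak. A small leak per pulse then accumulates over many shots.

We strengthen the security result of Q-AIM from authorization at the API to proven isolation on the device, with the following contributions:

- ***Confidentiality against Pulse-Level Users***: Leakage about a job's angles and results falls exponentially in the number of shares, even against an attacker with quantum memory (Theorem 1).
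- ***Reduction of Coherent Attacks to Classical Errors***: Our main technical result replaces any secret-dependent coherent attack below a constant strength by secret-independent classical errors (Theorem 2).
- ***End-to-End Isolation***: For a decision problem, other users can learn the circuit layout and force an abort, but nothing more, up to exponentially small error. Preparation, entangling gates, reset and readout need not be trusted (Theorem 3).
- ***Optimal Order of Overhead***: The number of shares is optimal up to a constant factor among compilers that mask each rotation separately (Theorem 4).

## 2 Background and Related Work

This section fixes the circuit format, describes the risks of sharing a device, and reviews existing protections.

### 2.1 Layered Circuit Representation

Let $Z(\phi)=\mathrm{diag}(1,e^{i\phi})$. Angles lie in $\Theta=(2\pi/q)\mathbb Z_q$, where $q$ is any multiple of 4.

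A *round* is one shot on $n$ qubits, starting from $|0^n\rangle$, with an odd number $L\ge3$ of layers. Layer $\ell$ applies a Hadamard gate $H$ to every qubit, then CZ gates on disjoint pairs, then $Z(\theta_{v,\ell})$ to each qubit $v$. Only even layers contain CZ gates. The round ends with Hadamard gates and a measurement.

Every one-qubit unitary equals $Z(\alpha)HZ(\beta)HZ(\alpha')$ up to phase, and $Z$ rotations commute with CZ. Hence every circuit of CZ-depth $D$ has this form with $L=2D+1$, up to rounding of angles.

A *job* consists of $R$ rounds. Its $N=nLR$ rotation positions are called *sites* and form a set $V$. Join two sites if they are consecutive on a qubit within a round, or if they lie in the same layer and share a CZ gate. This graph is the public *layout*. Let $\Gamma$ be its adjacency matrix over $\mathbb F_2$, and let $Q(x)=\sum_{\{s,t\}\text{ edge}}x_sx_t$.

We regard an outcome $z$ as a vector in $\{0,1\}^V$ supported on the last layers. Summing over computational-basis paths gives its probability:

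$$p_\theta(z)=|f(\theta+\pi z)|^2,\qquad f(\theta)=2^{-nR(L+1)/2}\sum_{x\in\{0,1\}^V}(-1)^{Q(x)}e^{i\theta\cdot x}.\tag{1}$$

For $k\in\{0,1\}^V$, write $(-1)^k\theta$ for the vector with entries $(-1)^{k_s}\theta_s$. Substituting $x\mapsto x\oplus k$ and using $Q(x\oplus k)\equiv Q(x)+Q(k)+x\cdot\Gamma k \pmod 2$ yields

$$f(\theta)=(-1)^{Q(k)}e^{i\theta\cdot k}\,f\big((-1)^k\theta+\pi\Gamma k\big).\tag{2}$$

This is the stabilizer symmetry of a graph state, written for circuits.

### 2.2 Sharing Quantum Resources

Interference between users has been observed on commercial hardware. Farokhi [4] measures leakage across tenant boundaries on IBM and IQM devices. Anderson et al. [6] detect coupling beyond neighboring qubits and suggest control lines as its source. Tan et al. [7] disturb a victim with custom pulses despite dynamical decoupling. A useful guarantee must therefore cover both observation and tampering, and must allow the coupling to depend on the pulse being played.

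### 2.3 Analysis of Related Work

Since Q-AIM, Viviani et al. [2] have operated a gateway with vendor plugins and a separate permission for pulse access. The reference architecture of Araujo et al. [3] withholds unrestricted pulse control from general workloads and falls back on temporal separation when isolation cannot be met. Zhang and Ying [8] analyze access control at the level of logical operations. Mehra and Kalev [9] test decoupling and buffer qubits as defenses. Farokhi [4] proves that a Pauli frame removes all leakage when the secret lies in the initial state and the Hamiltonian is independent of it. In our setting the secret is the circuit, and the Hamiltonian depends on it.

Randomized compiling [10], accreditation [11] and on-chip verification [12] obtain their exact guarantees by assuming that noise on the secret one-qubit operations is independent of the secret. Acalapati et al. [13] study this requirement at the hardware level. Kashefi et al. [14] reduce verification to trusted $Z$ rotations and bit flips. If each trusted operation has a secret-dependent defect $\eta$, replacing them one at a time by ideal ones costs $O(N\eta)$, which is uninformative for long jobs.

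The closest work is by Kapourniotis, Leichtle, Music and Ollivier [5]. They also split angles, and they prove composable and fault-tolerant verification for *stochastically compromised* operations. Such an operation leaks everything with some probability and otherwise leaks nothing. They leave open the case of coherent resources that always leak a little. We solve this case for leaky rotations without fault tolerance, and we know of no earlier solution. Their fault-tolerance theorem is not subsumed by ours.

Several of our ingredients are known. Additive masking goes back to Chari et al. [15], and sums of secret angles to Dunjko et al. [16]. Exponential suppression also appears for quantum leakage from stored secret shares [18] and for Markovian gate-dependent noise in benchmarking [19]. Our encryption and twirl follow [20, 21], the tests adapt the dummyless traps of [22], and the interleaving of rounds follows [23]. The coupling model adapts the fault-path expansions of [24, 25].

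Classically, noisy leakage can be reduced to random all-or-nothing leakage [17]. That route fails for coherent leakage, because a unitary channel is not a mixture of other channels. Our new step replaces it: we truncate the *amplitude* to fault paths with a clean majority of shares at each site, and then use Fourier analysis to recover a positive, secret-independent error model.

## 3 Design Consideration

The gateway, its randomness and the stored list of shares are trusted. All other users form a *coalition*. The coalition knows the layout, may use pulse control and quantum memory, and finally receives the entire device, its environment and the raw readout.

The only secret-dependent instructions sent to the device are $m$ rotations $Z(\phi_{s,1}),\dots,Z(\phi_{s,m})$ per site $s$. We call $a=(s,j)$ a *slot* and $\phi_a$ its *share*.

Fix a coalition strategy and purify all noise and measurements. For each share array $\phi$, the execution is then an isometry $\Psi(\phi)$ on everything outside the gateway. Spaces are finite-dimensional, and no bound depends on their dimension.

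**Definition 1.** An execution is *$\eta$-coupled* if there are isometries $\Psi^U(\phi)$, one for each set $U$ of slots, with $\Psi^\emptyset=\Psi$ and the following properties.

- **(C1)** For $a\in U$ and all other shares fixed, $\Psi^U(\phi)$ has the form $A_0+e^{i\phi_a}A_1$.
- **(C2)** For disjoint sets $U,T$ and all $\phi$,
$$\Big\|\sum_{W\subseteq T}(-1)^{|W|}\Psi^{U\cup W}(\phi)\Big\|\le\eta^{|T|}.$$

Here $\Psi^U$ is the execution in which the slots in $U$ are *clean*, meaning that their unwanted couplings are switched off. Operations between slots are unrestricted if they do not depend on the shares. The next proposition shows that the usual physical models satisfy the definition.

**Proposition 1.**

*(a) Gate model.* Suppose the execution is a product of isometries, and only the factor $W_a(\phi_a)$ of slot $a$ depends on $\phi_a$. If $\|W_a(\phi)-W_a'Z(\phi)W_a''\|\le\eta$ for all $\phi$, with fixed isometries $W_a',W_a''$ on the whole system, then the execution is $\eta$-coupled.

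*(b) Hamiltonian model.* Let
$$\mathcal H(t)=\mathcal H_0(t)+\sum_a\mathcal H_a(t;\phi_a)+\sum_iC_i(t;\phi).$$
Here $\mathcal H_a$ acts on the qubit of slot $a$ during that slot and generates $Z(\phi_a)$. The term $\mathcal H_0$ is share-independent, has any strength, and acts trivially on a qubit during its slots. Say that $C_i$ *touches* $a$ if it depends on $\phi_a$ or acts on the qubit of $a$ during that slot. Suppose that for every $a$,
$$\sum_{i\text{ touching }a}\int\|C_i\|\,\mathrm dt\le g<1 .$$
If each term touches at most one slot, one may take $\eta=g$. If each touches at most $w$ slots, one may take $\eta=e\,g^{1/w}/(1-g^{1/w})$.

*Proof.* (a) Define $\Psi^U$ by using $W_a'Z(\phi_a)W_a''$ for $a\in U$. The sum in (C2) is a product of isometries and $|T|$ differences, each of norm at most $\eta$.

(b) Multiply $C_i$ by $\prod\lambda_a$, taken over the slots it touches, and let $\Psi(\lambda)$ be the resulting evolution. Define $\Psi^U$ by setting $\lambda=0$ on $U$ and $\lambda=1$ elsewhere. A clean slot applies $Z(\phi_a)$ to an isolated qubit, and nothing else depends on $\phi_a$. This gives (C1).

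For (C2), let only the $\lambda_a$ with $a\in T$ vary. If each term touches at most one slot, the alternating sum is the integral over $[0,1]^T$ of the mixed derivative in these variables. By Duhamel's formula, this derivative is a time-ordered integral with one coupling inserted per slot of $T$ and unitaries in between. Its norm is at most $g^{|T|}$.

In general, allow complex $|\lambda_a|\le\mu:=g^{-1/w}$. The terms touching $T$ have total integrated norm at most $|T|g\mu^w=|T|$, and all other terms are Hermitian. Hence $\|\Psi(\lambda)\|\le e^{|T|}$. The alternating sum equals the sum of the Taylor coefficients of those monomials that contain every $\lambda_a$, $a\in T$. Cauchy's estimate bounds it by $e^{|T|}(\sum_{j\ge1}\mu^{-j})^{|T|}=(e/(\mu-1))^{|T|}$. ∎

Part (b) covers parallel pulses, long-range crosstalk and pulse tails. Part (a) has two useful special cases.

- A slot that is compromised with probability $p$, as in [5], has a dilation $\sqrt{1-p}\,Z(\phi)\oplus\sqrt p\,W(\phi)$. Thus $\eta^2=2-2\sqrt{1-p}\le2p$.
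- If a slot differs by at most $\delta$ in diamond norm from a rotation with share-independent noise before and after it, one may take $\eta=\sqrt\delta$. This uses the theorem that channels with $\|\Lambda-\Lambda'\|_\diamond\le\delta$ have Stinespring dilations within $\sqrt\delta$ in operator norm [26]. Unitary freedom on an enlarged environment lets us prescribe the dilation of the reference channel.

## 4 Methodology

Users submit ordinary circuits, and all protection is added inside the gateway. It rests on four components:

- Angle Encryption
- Additive Sharing
- Test Rounds
- Role-Based Coupling Budgets

### 4.1 Angle Encryption

The gateway draws a uniform key $k\in\{0,1\}^V$ and a uniform pad $r$ supported on the last layers. It sets

$$\theta'=(-1)^k\theta+\pi\Gamma k+\pi r\tag{3}$$

and decodes the raw outcome $y$ as $z=y\oplus r$. By (1) and (2), $z$ has distribution $p_\theta$ on an ideal device.

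### 4.2 Additive Sharing

Independently for each site, the gateway draws $\phi_{s,1},\dots,\phi_{s,m}\in\Theta$ uniformly subject to $\sum_j\phi_{s,j}=\theta'_s$. Each share is played as a separate physical rotation.

### 4.3 Test Rounds

In this subsection the layout is that of a single round. Sites in the first and last layer have degree 1, sites with a CZ gate have degree 3, and all others have degree 2. A *cell* is one of the following sets:

1. a single site of degree 2;
2. the two sites of a CZ gate;
3. a *segment*, consisting of two consecutive odd-degree sites on one qubit and all sites between them.

Every site of a cell has zero or two neighbors outside that cell. Two cells *conflict* if they intersect or are joined by an edge.

The cells can be divided into nine conflict-free classes, some possibly empty. Cells of types 1 and 2 need two classes, given by the parity of their layer. A segment conflicts with at most two segments on its own qubit, since degree-3 sites are at least two layers apart. It conflicts with at most four more through the CZ gates at its ends. Greedy coloring therefore needs seven classes for the segments.

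To draw a test, choose one of the nine classes uniformly and remove each of its cells independently with probability $1/2$. Let $u$ be the indicator of the remaining sites, and use the angles $\theta_s=\frac\pi2(\Gamma u)_s$ with $(\Gamma u)_s\in\{0,1\}$. The test *passes* if

$$(-1)^{z\cdot u}=(-1)^{Q(u)}e^{i\theta\cdot u}.\tag{4}$$

An *error pattern* is a binary vector $d$ that changes the angles to $\theta+\pi d$. Call it *harmless* if $d=\Gamma\mathbf 1_C$ for a union $C$ of connected components, possibly empty. Otherwise call it *harmful*.

**Lemma 1.** A harmless pattern leaves $p_\theta$ unchanged for every $\theta$ and never fails a test. A harmful pattern fails a random test with probability at least $1/18$.

*Proof.* The function $f$ factors over components, and negating the angles of one component conjugates its factor. Applying (2) with $k=\mathbf 1_C$ to the angles $(-1)^k\theta$ thus gives $|f(\theta+\pi\Gamma\mathbf 1_C)|=|f(\theta)|$ for all $\theta$.

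In a test, each removed site has an even number of remaining neighbors. Hence $\Gamma u$ vanishes outside $u$, and $(-1)^u\theta+\pi\Gamma u\equiv\theta\pmod{2\pi}$. The same congruence holds for $\psi=\theta+\pi d+\pi z$. By (2),
$$f(\psi)=(-1)^{Q(u)}e^{i\theta\cdot u}(-1)^{(d+z)\cdot u}f(\psi).$$
So an outcome of nonzero probability violates (4) exactly when $d\cdot u$ is odd. In particular $d=0$ always passes, and therefore so does every harmless pattern.

Suppose $d$ has even overlap with every cell. Then it vanishes on degree-2 sites, and it agrees at the two ends of every segment and every CZ gate. It is thus constant on the odd-degree sites of each component, which means that it is harmless.

A harmful $d$ therefore has odd overlap with some cell. The class of that cell is chosen with probability $1/9$, and its random removal then makes $d\cdot u$ uniform modulo 2. ∎

Each round is independently a test with probability $1/2$ and otherwise runs the user's circuit. For a chosen tolerance $B$, the gateway *accepts* if at most $B/72$ tests fail.

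### 4.4 Role-Based Coupling Budgets

Suppose a waveform $\Omega_i(t)$ on another user's line $i$ acts on the qubit of slot $a$ with norm at most $\kappa_{a,i}|\Omega_i(t)|$. Let $g_0$ bound the integrated norm of all remaining terms touching a slot. The gateway admits pulse programs only if

$$g_0+\sum_i\kappa_{a,i}\int_{\text{slot }a}|\Omega_i(t)|\,\mathrm dt\le g\qquad\text{for every protected slot }a.\tag{5}$$

Proposition 1(b) then applies whatever the shape of the pulses. A pulse-level role thus carries a numerical budget that can be checked in one pass over its waveforms.

## 5 Service Specification

The workflow fits between the authorization service and the backend of a gateway such as Q-AIM. Listing 1 specifies it. We have not implemented it.

```
input: circuit, rounds R, odd share count m, tolerance B
convert the circuit to layered form and color its cells
reject concurrent pulse programs that violate (5)
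for each round:
    choose the user's angles or a random test, each with probability 1/2
    encrypt the angles by (3) with fresh k and r
    split each angle into m shares and run the round
    decode z = y XOR r; for a test, check (4)
if at most B/72 tests failed: return the non-test outcomes
else: abort
```
*Listing 1: The masking service.*

The service performs $O(m)$ modular operations per site and generates the instructions one round at a time. It adds no qubits and no entangling gates to a round.

The backend must accept fresh parameters for each shot and keep the slot timing independent of the shares. It must not merge shares. In particular, virtual $Z$ gates must be disabled in protected slots, since they write the sum of the shares into the phases of later pulses.

## 6 Evaluation

We evaluate confidentiality, integrity and overhead by proof.

### 6.1 Analysis Setup

Throughout, the execution is $\eta$-coupled. The distance between two channels is half the diamond norm of their difference.

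For a family $G^U$ indexed by sets of slots, define $(O_aG)^U=G^{U\cup\{a\}}$ and $\Delta_a=1-O_a$. These are commuting idempotents with $O_a\Delta_a=0$. Write $O_U$ and $\Delta_T$ for their products, and evaluate families at $\emptyset$ unless stated otherwise. Condition (C2) then reads

$$\|\Delta_TO_U\Psi\|\le\eta^{|T|}.\tag{6}$$

### 6.2 Confidentiality

The coalition's *view* is the channel from the initial to the final state of everything outside the gateway.

**Theorem 1.** For every $\theta$, the view is within $N(2\eta)^m$ of the view obtained when all shares are independent and uniform.

*Proof.* Replace the encrypted angles by independent uniform angles one site at a time, from the last layer of each round to the first. We show that each replacement costs at most $(2\eta)^m$.

Consider $s=(v,\ell)$. Let $b$ be its pad bit if $\ell=L$, and $b=k_{v,\ell+1}$ otherwise. In (3), this bit adds $\pi b$ to $\theta'_s$ and otherwise affects only later layers, which have already been replaced. Condition on all other key and pad bits and on the shares of all other sites. Then $\theta'_s=\alpha+\pi b$ with $\alpha$ fixed and $b$ uniform.

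Fix an input state $\rho$, possibly entangled with a reference. Put $G^U=\Psi^U\rho\,\Psi^{U\dagger}$, and let $T$ be the $m$ slots of $s$. Then
$$G^\emptyset=\Delta_TG-\sum_{\emptyset\ne U\subseteq T}(-1)^{|U|}G^U .$$

For nonempty $U$, pick $a\in U$. Both before and after the replacement, the other $m-1$ shares of $s$ are independent and uniform. Given them, $\phi_a$ is uniform on two antipodal angles before, and uniform on $\Theta$ after. By (C1), $G^U$ has only the frequencies $-1,0,1$ in $\phi_a$. Both averages therefore return its constant coefficient, and only $\Delta_TG$ contributes to the change.

Apply the product rule $\Delta_a(XY)=(\Delta_aX)Y+(O_aX)(\Delta_aY)$ once for each $a\in T$. This writes $\Delta_TG$ as $2^m$ terms, each of trace norm at most $\eta^m$ by (6). Its two averages are thus within trace distance $(2\eta)^m$. ∎

### 6.3 Reduction to Classical Errors

Theorem 1 does not say whether the user's result is correct. For that we need the joint state of the coalition and the decoded outcome.

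**Theorem 2.** Let $m=2h-1$. There is a quantum instrument $\{\mathcal A_d\}_{d\in\{0,1\}^V}$, independent of $\theta$, with the following property. For every $\theta$, the channel that outputs $z$ together with the coalition's final state is within $N(4\eta)^h$ of

$$\rho\longmapsto\sum_{d,z}p_{\theta+\pi d}(z)\,|z\rangle\langle z|\otimes\mathcal A_d(\rho).\tag{7}$$

*Proof.* Assume $N(4\eta)^h<1$, since otherwise the claim is trivial.

**Step 1: Keep the paths with a clean majority at every site.** For a set $F$ of slots, let $\Psi_F=\Delta_FO_{F^c}\Psi$. Then $\Psi=\sum_F\Psi_F$. By (C1), $\Psi_F$ is affine in $e^{i\phi_a}$ for each $a\notin F$. Let $\tilde\Psi$ be the sum over those $F$ that contain fewer than $h$ slots of each site.

For an $h$-element set $T$ of slots of $s$, let $T^-$ be the slots of $s$ outside $T$ that precede the last slot of $T$. Classifying fault sets by their first $h$ slots at $s$ shows that
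$$P_s=\sum_T\Delta_TO_{T^-}$$
selects exactly the fault sets with at least $h$ slots at $s$. Hence $\tilde\Psi=\prod_s(1-P_s)\Psi$.

By (6), every set $S$ of sites satisfies $\|\prod_{s\in S}P_s\Psi\|\le\xi^{|S|}$, where
$$\xi=\binom{2h-1}{h}\eta^h\le\tfrac14(4\eta)^h .$$
Expanding the product and using $N\xi<1/4$ gives, for all $\phi$,

$$\|\Psi-\tilde\Psi\|\le(1+\xi)^N-1\le2N\xi\le\zeta:=\tfrac12N(4\eta)^h.\tag{8}$$

**Step 2: Average over the shares.** Expand $\tilde\Psi(\phi)=\sum_\nu e^{i\nu\cdot\phi}\hat\Psi(\nu)$, where $\nu$ has one block $\nu_s\in\mathbb Z_q^m$ per site. Call a block *admissible* if at least $h$ of its entries lie in $\{0,1\}$. By Step 1, $\hat\Psi(\nu)=0$ unless every block is admissible.

Divide $\mathbb Z_q^m$ into cosets of the multiples of $\mathbf 1=(1,\dots,1)$. Suppose $\nu_s$ and $\nu_s+t\mathbf 1$ are both admissible. Since $2h>m$, some coordinate lies in $\{0,1\}$ for both, so $t\in\{0,\pm1\}$. For $q\ge4$, no three residues differ pairwise by $\pm1$. Each coset therefore has a representative $c_s$ such that its admissible members lie in $\{c_s,c_s+\mathbf 1\}$.

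Let $c$ range over tuples of these representatives. When $\sum_j\phi_{s,j}=\theta'_s$ for all $s$, we obtain
$$\tilde\Psi(\phi)=\sum_ce^{ic\cdot\phi}\,\Xi_c(\theta'),\qquad \Xi_c(\theta')=\sum_{x\in\{0,1\}^V}e^{i\theta'\cdot x}\,\hat\Psi\big((c_s+x_s\mathbf 1)_s\big).$$

Characters from different cosets are orthogonal under the uniform distribution on shares with a fixed sum. To see this, eliminate the last share; a nonzero frequency remains on one of the free shares. Consequently,

$$\mathbb E\big[\tilde\Psi\rho\,\tilde\Psi^\dagger\;\big|\;\theta'\big]=\sum_c\Xi_c(\theta')\,\rho\,\Xi_c(\theta')^\dagger.\tag{9}$$

Each Kraus operator in (9) is affine in each $e^{i\theta'_s}$, as it would be if every rotation were applied once and perfectly.

**Step 3: Average over the keys.** Let $\Pi_y$ project onto the raw outcome $y$. By Walsh inversion of (1), for fixed $y$ the functions $\theta'\mapsto f(\theta'+\pi d+\pi y)$ span all monomials $e^{i\theta'\cdot x}$. Hence there are operators $K_{c,y,d}$, independent of the angles, with
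$$\Pi_y\Xi_c(\theta')=\sum_df(\theta'+\pi d+\pi y)\,K_{c,y,d}.$$

With $z=y\oplus r$, equation (3) gives $\theta'+\pi d+\pi y\equiv(-1)^k(\theta+\pi d+\pi z)+\pi\Gamma k$. By (2),
$$f(\theta'+\pi d+\pi y)=\omega\,(-1)^{d\cdot k}f(\theta+\pi d+\pi z),$$
where the phase $\omega=(-1)^{Q(k)}e^{-i(\theta+\pi z)\cdot k}$ does not depend on $d$.

Averaging over $k$ removes all cross terms with $d\ne d'$. For given $y$ and $z$, the pad equals $y\oplus z$ with probability $2^{-nR}$. So the execution with $\tilde\Psi$ in place of $\Psi$ has exactly the form (7), with $\mathcal A_d$ replaced by
$$\mathcal B_d(\rho)=2^{-nR}\sum_{c,y}K_{c,y,d}\,\rho\,K_{c,y,d}^\dagger .$$
These maps are completely positive and independent of $\theta$.

**Step 4: Normalize.** Define the isometry
$$J_\theta=\sum_{k,r,\phi}\sqrt{\Pr(k,r,\phi\mid\theta)}\;|k,r,\phi\rangle\otimes\Psi(\phi),$$
and define $\tilde J_\theta$ in the same way from $\tilde\Psi$. By (8), $\|J_\theta-\tilde J_\theta\|\le\zeta<1/2$.

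Since each $p_{\theta+\pi d}$ sums to one, Step 3 shows that $M=\tilde J_\theta^\dagger\tilde J_\theta=\sum_d\mathcal B_d^\dagger(I)$ is independent of $\theta$. The eigenvalues of $M^{1/2}$ lie in $[1-\zeta,1+\zeta]$. Thus $\tilde J_\theta M^{-1/2}$ is an isometry within $\zeta$ of $\tilde J_\theta$, and within $2\zeta$ of $J_\theta$.

Set $\mathcal A_d(\rho)=\mathcal B_d(M^{-1/2}\rho M^{-1/2})$, which is an instrument. After either isometry, measure $y$, decode $z$ and discard $k,r,\phi$. For $J_\theta$ this gives the real channel, and for $\tilde J_\theta M^{-1/2}$ it gives (7). The distance between isometric channels is at most the operator-norm distance of the isometries, and later processing cannot increase it. The total is at most $2\zeta=N(4\eta)^h$. ∎

### 6.4 End-to-End Isolation

**Theorem 3.** Run Listing 1 with odd $m$, and put $\varepsilon=N(4\eta)^{(m+1)/2}$.

*(a) Sampling.* The execution is within $\varepsilon$ of one in which a circuit-independent process marks some rounds as harmful, and all other non-test rounds return independent exact samples. In that execution, the probability of accepting with more than $B$ harmful rounds is at most $e^{-B/288}$.

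*(b) Decision.* Suppose an ideal round gives the correct yes/no answer with probability at least $1/2+\gamma$, where $0<\gamma\le1/2$. Take $B=\gamma R/4$ and return the majority answer. The joint channel producing the user's output, the accept flag and the coalition's state is within
$$N(4\eta)^{(m+1)/2}+e^{-\gamma^2R/576}$$
of an ideal service. In the ideal service, the flag and the coalition's state do not depend on the user's angles, and on acceptance the user receives the correct answer.

*Proof.* The instrument of Theorem 2 is the same for every choice of tests. At cost $\varepsilon$ we may therefore assume that $d$ is produced first and the tests are drawn independently afterwards. Given $d$, the rounds are independent of each other and of the coalition's state. Mark a round as harmful if its part of $d$ is harmful. By Lemma 1, the other rounds behave ideally.

Each harmful round yields a failed test with probability at least $1/36$. With more than $B$ harmful rounds, the number $X$ of failed tests has mean $\mu>B/36$. Chernoff's bound gives
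$$\Pr[X\le B/72]\le e^{-\mu/8}\le e^{-B/288}.$$
This proves (a).

For (b), the flag depends only on $d$ and the tests, so it can be produced without the user's angles. It remains to bound the probability of accepting a wrong answer. With more than $B$ harmful rounds, this is at most $e^{-\gamma R/1152}\le e^{-\gamma^2R/576}$.

With at most $B$ harmful rounds, score a round $+1$ for a correct answer, $-1$ for a wrong answer and $0$ for a test. The harmless rounds have expected total at least $\gamma(R-B)$. A wrong or tied majority requires this total to be at most $B$, a deviation of at least $\gamma R-\frac32B\ge\gamma R/2$. By Hoeffding's inequality, this has probability at most $e^{-\gamma^2R/8}$. ∎

### 6.5 Lower Bounds

**Theorem 4.** Let $0<\eta\le1/2$.

*(a)* There is an $\eta$-coupled device on which Q-MASK's views of two jobs that differ in one angle have distance at least $\sin^m(2\eta)$.

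*(b)* Consider any compiler that assigns $m$ slots to each site, such that their parameters determine the site's angle up to sign and a shift by $\pi$. Suppose that on every $\eta$-coupled device, the views of any two jobs with a given $N$-site layout are within $\varepsilon\le1/2$. Then
$$m\ge\frac{\log(N/2\varepsilon)}{\log(2/\eta^2)}.$$

*Proof.* (a) Let $\chi(2\pi j/q)=(-1)^j$. Since $4$ divides $q$, this character is unchanged by negation and by adding $\pi$. Hence $\prod_j\chi(\phi_{s,j})=\chi(\theta_s)$.

During each slot of $s$, let the control line apply $e^{-i\eta\chi(\phi)\sigma_z}$ to a fresh probe qubit in state $|+\rangle$. This is $\eta$-coupled by Proposition 1(b). Measuring $\sigma_y$ on that probe gives a sign with mean $\chi(\phi)\sin2\eta$. The product of the $m$ signs has mean $\chi(\theta_s)\sin^m(2\eta)$. Its distributions for $\theta_s=0$ and $\theta_s=2\pi/q$ are at distance $\sin^m(2\eta)$.

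(b) Let each slot reveal its parameter independently with probability $p=\eta^2/2$. This is $\eta$-coupled by the first special case of Proposition 1(a). Compare the job with all angles $0$ to the job with all angles $2\pi/q$. One fully revealed site distinguishes them, so
$$\varepsilon\ge1-(1-p^m)^N\ge1-e^{-Np^m}.$$
Thus $Np^m\le-\ln(1-\varepsilon)\le2\varepsilon$. ∎

### 6.6 Result Discussion

Table 1 compares the guarantees with those of the closest approaches.

| Approach | Physical leakage covered | Guarantee |
|---|---|---|
| Role-based gateways [1, 2] | Outside the access model | Authorization of requests |
| Pauli frame [4] | Secret-independent Hamiltonian | Input state hidden |
| Accreditation and on-chip verification [11, 12] | Secret-independent noise | Verified output |
| Leak distillation [5] | Stochastic, all-or-nothing | Hidden and verified, fault-tolerant |
| Q-MASK | Coherent, secret-dependent, in every pulse, $\eta<1/4$ | Hidden and verified, not fault-tolerant |

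*Table 1: Leakage models and guarantees.*

The device in Theorem 4(a) separates our model from that of [5]. Each of its slots is a unitary that always leaks, so it is not stochastically compromised with any probability below one. With $m=1$, the same device shows that encryption alone leaks at first order in $\eta$. It also shows that the base $2\eta$ in Theorem 1 is sharp as $\eta\to0$.

Theorem 2 reaches error $\varepsilon$ once $m+1\ge2\log(N/\varepsilon)/\log(1/4\eta)$. For $\eta\le1/8$, this matches Theorem 4(b) up to an absolute constant factor.

As an illustration, substitute $\eta=10^{-3}$ and $N=10^7$, for which the unmasked estimate $N\eta$ is useless. Five shares bound the leakage by $3.2\times10^{-7}$. Eleven shares bound the error in Theorem 2 by $4.1\times10^{-8}$. These are evaluations of the formulas, not measurements.

The guarantees have the following limits.

- **Noise is not corrected.** Sharing lengthens the circuit, and about half the rounds are tests. An ideal device is always accepted. If tests fail independently with probability at most $B/(72R)$, Chernoff's bound gives a rejection probability of at most $e^{-B/432}$. This tolerance is small, and we have not optimized it. A noisier device may abort, but Theorems 1–3 still hold, and Theorem 1 needs no tests.
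- **The coupling bound is an assumption.** The operator must establish it for all states the coalition can prepare. For example, a pulse that gives a third level the phase $e^{2i\phi}$ is not weakly coupled if that level can be populated.
- **Protected jobs are gate-level and non-adaptive.** Pulse-level users are covered as attackers, but their own waveforms are not hidden.
- **The simulation is statistical.** The instrument in Theorem 2 depends on the coalition's strategy and need not be efficient. We do not claim the general composability proved in [5].

## 7 Conclusion and Future Work

We have shown that a vendor-independent gateway can isolate a job on the hardware, even from users with pulse access and even when every secret pulse leaks coherently. Below a constant coupling threshold, logarithmically many shares per rotation give both confidentiality and verified results, with no additional qubits. Among compilers that mask each rotation separately, this overhead has the optimal order.

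The next practical step is to implement the service in an existing gateway and characterize $\eta$ on a device. Two theoretical questions remain: whether the exponent $(m+1)/2$ in Theorem 2 can be raised to $m$, and whether the reduction can be combined with fault-tolerant verification.

## References

[1] Z. Zhu, C. Gaberle, S. M. Neuwirth, T. Lippert, M. S. Jattana, "Q-AIM: A unified portable workflow for seamless integration of quantum resources," arXiv:2506.13436.

[2] P. Viviani et al., "Lagrange: Operating Italy's first publicly-accessible quantum computer for research and education," arXiv:2604.21695.

[3] F. Araujo et al., "Security reference architecture of a quantum-centric supercomputing system," arXiv:2612.38593.

[4] F. Farokhi, "Coherence rather than error rate governs privacy in multi-tenant quantum computing," arXiv:2609.34411.

[5] T. Kapourniotis, D. Leichtle, L. Music, H. Ollivier, "Plugging leaks in fault-tolerant quantum computation and verification," arXiv:2510.03227.

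[6] E. J. D. Anderson, K. Datta, B. A. Bash, "Toward covert quantum computing," arXiv:2605.14325.

[7] Y. Tan, N. Choudhury, K. Basu, J. Szefer, "QubitHammer: Remotely inducing qubit state change on superconducting quantum computers," arXiv:2504.07875.

[8] Z. Zhang, M. Ying, "Access control threatened by quantum entanglement," arXiv:2507.02622.

[9] D. Mehra, A. Kalev, "Towards defending crosstalk-mediated attacks in multi-tenant quantum computing," arXiv:2409.14598.

[10] J. J. Wallman, J. Emerson, "Noise tailoring for scalable quantum computation via randomized compiling," arXiv:1512.01098.

[11] S. Ferracin, T. Kapourniotis, A. Datta, "Accrediting outputs of noisy intermediate-scale quantum computing devices," arXiv:1811.09709.

[12] C. Gustiani et al., "On-chip verified quantum computation with an ion-trap quantum processing unit," arXiv:2410.24133.

[13] E. Acalapati, E. Kashefi, C. Gustiani, "Verification meets calibration: Bounds and secret-independent state preparation with an NV-center as a case study," arXiv:2609.20219.

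[14] E. Kashefi, D. Leichtle, L. Music, H. Ollivier, "Verification of quantum computations without trusted preparations or measurements," arXiv:2403.10464.

[15] S. Chari, C. S. Jutla, J. R. Rao, P. Rohatgi, "Towards sound approaches to counteract power-analysis attacks," CRYPTO, 1999.

[16] V. Dunjko, E. Kashefi, A. Leverrier, "Universal blind quantum computing with weak coherent pulses," arXiv:1108.5571.

[17] A. Duc, S. Dziembowski, S. Faust, "Unifying leakage models: From probing attacks to noisy leakage," EUROCRYPT, 2014.

[18] R. Batra, F. Kitagawa, R. Nishimaki, T. Yamakawa, "Quantum leakage resilience of Shamir secret sharing," arXiv:2609.37276.

[19] J. J. Wallman, "Randomized benchmarking with gate-dependent noise," arXiv:1703.09835.

[20] J. F. Fitzsimons, E. Kashefi, "Unconditionally verifiable blind computation," arXiv:1203.5217.

[21] T. Kapourniotis, E. Kashefi, D. Leichtle, L. Music, H. Ollivier, "Unifying quantum verification and error-detection: Theory and tools for optimisations," arXiv:2206.00631.

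[22] T. Kapourniotis, E. Kashefi, D. Leichtle, L. Music, H. Ollivier, "Asymmetric quantum secure multi-party computation with weak clients against dishonest majority," arXiv:2303.08865.

[23] D. Leichtle, L. Music, E. Kashefi, H. Ollivier, "Verifying BQP computations on noisy devices with minimal overhead," PRX Quantum 2, 040302, 2021.

[24] P. Aliferis, D. Gottesman, J. Preskill, "Quantum accuracy threshold for concatenated distance-3 codes," Quantum Inf. Comput. 6, 97, 2006.

[25] D. Aharonov, A. Kitaev, J. Preskill, "Fault-tolerant quantum computation with long-range correlated noise," Phys. Rev. Lett. 96, 050504, 2006.

[26] D. Kretschmann, D. Schlingemann, R. F. Werner, "The information-disturbance tradeoff and the continuity of Stinespring's representation," IEEE Trans. Inf. Theory 54, 1708, 2008.
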